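\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\SWF}{\operatorname{SWF}}

\begin{document}

\title{Real Fr{\o}yshov invariants beyond almost rational graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Real Fr{\o}yshov invariants of the boundary of every negative definite plumbing tree, for two kinds of involutions: those that permute the vertex spheres, and complex conjugation. In both cases the answer is a maximum of squares of characteristic covectors. This removes the almost rationality hypothesis from a formula of Jo. For involutions of the first kind we also remove the definiteness hypothesis, by expressing the invariants through Heegaard Floer correction terms of auxiliary plumbings.
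\end{abstract}

\maketitle

\section{Introduction}

An orientation-preserving involution of a $3$- or $4$-manifold is \emph{odd} if its fixed-point set is nonempty and of codimension two. Let $Y$ be a rational homology sphere with an odd involution $\tau$, and let $\s$ be a \emph{Real} spin$^c$ structure, so that $\tau^*\s\cong\overline{\s}$. Konno--Miyazawa--Taniguchi \cite{KMT} defined the \emph{Real Fr{\o}yshov invariant} $\delta_R(Y,\s,\tau)\in\Q$. It has been used to show that cables of the figure-eight knot are not slice \cite{KPT} and to bound nonorientable $4$-genera \cite{KMT,Jo1}.

For plumbed manifolds, Kang--Park--Taniguchi \cite{KPT} computed $\delta_R$ for even torus knots and Montesinos knots, using the lattice spectra of Dai--Sasahira--Stoffregen \cite{DSS}. Jo \cite{Jo1} extended their method to all Real spin$^c$ structures and obtained a formula in terms of characteristic covectors. Fukumoto--Taniguchi \cite{FT} treated spin Seifert manifolds by orbifold methods, and Baraglia--Hekmati \cite{BH} computed invariants that determine $\delta_R$ \cite{Jo2} for certain equivariant plumbings. The comparison theorem of \cite{DSS} requires the graph to be almost rational, and so does Jo's formula. Our goal is to remove this hypothesis.

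Let $\Gamma$ be a plumbing tree with nondegenerate intersection form, with $4$-manifold $W_\Gamma$, boundary $Y_\Gamma$, and vertex spheres $S_v$. Put $L:=H_2(W_\Gamma;\Z)$ and let $q:L\to L^*$ be given by the intersection form. Spin$^c$ structures on $Y_\Gamma$ correspond to orbits $[k]=k+2q(L)$ in the set $\Char(\Gamma)$ of characteristic covectors. We consider two kinds of smooth orientation-preserving involutions $\tau$ of $W_\Gamma$ that are odd on $Y_\Gamma$.

\begin{itemize}[leftmargin=2em]
\item Following \cite{Jo1}, $\tau$ \emph{permutes the vertices} if it maps each vertex sphere to a vertex sphere, preserving orientations. For a Real $\s=[k]$, there is then a unique sum $b$ of distinct $\tau$-fixed vertices such that
\[
\K_\s:=\{\ell\in[k]:\ell+\tau^*\ell=2q(b)\}
\]
is nonempty; see Lemma \ref{lem:b}.
\item Plumbing unknotted twisted bands according to $\Gamma$, in any way, gives a surface $F_\Gamma$ bounded by an arborescent link. The double cover of $B^4$ branched along the pushed-in surface is $W_\Gamma$, and we call its deck transformation a \emph{complex conjugation}. Every spin$^c$ structure is then Real.
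\end{itemize}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any negative definite plumbing tree, and let $\s=[k]$ be a Real spin$^c$ structure for $(Y_\Gamma,\tau)$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item If $\tau$ permutes the vertices, then
\[
\delta_R(Y_\Gamma,\s,\tau)=\max_{\ell\in\K_\s}\frac{\ell^2+|\Gamma|}{16}.
\]
\item If $\tau$ is a complex conjugation, then
\[
\delta_R(Y_\Gamma,\s,\tau)=\max_{\ell\in[k]}\frac{\ell^2+|\Gamma|}{16}=\frac{d(Y_\Gamma,\s)}4.
\]
\end{enumerate}
\end{theorem}

Part (a) is the formula of \cite[Corollary 1.3]{Jo1}, which is proved there when $\Gamma$ can be made rational by lowering the weight of one $\tau$-fixed vertex. Part (b) was known for Seifert homology spheres and for L-spaces \cite{Jo2}; see also \cite{KPT} for Montesinos knots. Theorem \ref{thm:main} is the Real analog of N\'emethi's conjectural formula for the correction term $d$, recently proved by Khan \cite{Khan} using Zemke's theorem \cite{Zem}.

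Part (a) follows from a formula that holds for plumbings of any signature. Suppose that $\tau$ permutes the vertices and fixes at least one of them; this can always be arranged by one blow-up. Deleting the fixed vertices leaves subtrees that $\tau$ exchanges in pairs. Choose one subtree $\Gamma_j$ from each pair. It is joined to the rest of $\Gamma$ by a single edge, from a vertex $u_j\in\Gamma_j$ to a fixed vertex $v_j$. If $v_j$ does not occur in $b$, put $\Gamma_j^\sharp:=\Gamma_j$. Otherwise, form $\Gamma_j^\sharp$ from $\Gamma_j$ by lowering the weight of $u_j$ by one and joining two new vertices of weight $-2$ to $u_j$.

For $\ell\in\K_\s$, restrict $\ell-q(b)$ to $\Gamma_j$ and assign the value zero to the new vertices. This gives a characteristic covector on $\Gamma_j^\sharp$. As $\ell$ varies, these covectors represent one spin$^c$ structure on $Y_{\Gamma_j^\sharp}$ in the first case, and two in the second. Let $D_j$ be the average of the corresponding correction terms.

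\begin{theorem}\label{thm:general}
Let $\Gamma$ be any plumbing tree with nondegenerate intersection form, and suppose that $\tau$ permutes the vertices and fixes one of them. For every Real spin$^c$ structure $\s$,
\[
\delta_R(Y_\Gamma,\s,\tau)=\frac{b^2-\sigma(\Gamma)+2\sum_j\sigma(\Gamma_j)}{16}+\frac12\sum_jD_j .
\]
\end{theorem}

\begin{remark}
The identity $\delta_R=-\bar\mu/2$, which holds for the spin structures of even torus knots \cite{KPT}, fails for general graphs. Join a vertex of weight $-4$ to the $(-7)$-vertices of two copies of the four-vertex graph of $\Sigma(2,3,7)$, and let $\tau$ exchange the copies. This graph is negative definite and not almost rational. For the spin structure with $b=0$, we get $\delta_R=1/16$, while $-\bar\mu/2=-15/16$.
\end{remark}

\begin{remark}
We do not treat involutions that both reverse the vertex spheres and permute them nontrivially. Their quotients need not be $S^3$, which is the setting of the exact triangle we use. Also, we compute only $\delta_R$, not the Real Floer spectrum.
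\end{remark}

\subsection*{Outline of the proofs}
Neither proof uses lattice spectra. For Theorem \ref{thm:general}, we compare $Y_\Gamma$ with the double of $\#_jY_{\Gamma_j^\sharp}$, whose Real Fr{\o}yshov invariant is an ordinary correction term. The obstruction to extending $\s$ over $W_\Gamma$ is carried by the spheres in $b$. We move these spheres off the subtrees by adding crosscaps, and then remove the crosscaps by equivariant surgery. Blowing up with either orientation gives two cobordisms, and hence an upper and a lower bound. A parity argument shows that the best bounds coincide.

For Theorem \ref{thm:main}(b), we must find a nontorsion Floer cohomology class in the predicted degree. Li's exact triangle \cite{Li2} shows that it suffices to find a compatible chain of classes on the graphs obtained by deleting a vertex $u$ and by making its weight very negative. The shape of this chain is suggested by the mapping cone formula \cite{OS3}. We construct it by pulling back a single class from a disjoint union of graphs, each with fewer bad vertices. Induction reduces the theorem to graphs with two bad vertices, which we treat directly.

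\section{Real Fr{\o}yshov invariants}

\subsection{Basic properties}
Floer groups have coefficients in $\F$. For a $\Z_2$-spectrum $X$ of type SWF, let $d_{\Z_2}(X)$ be the least degree of a nontorsion class in its Borel cohomology. It is additive under smash products, and $\delta_R=\frac12d_{\Z_2}(\SWF_R)$. By \cite[Section 3]{KMT}, $\delta_R$ changes sign under orientation reversal and is additive under equivariant connected sums. If $(V,\ft,\tau)$ is a connected Real spin$^c$ cobordism from $Y_0$ to $Y_1$ with $\tau$ odd and $b_1(V)=0$, and if the $(-1)$-eigenspace of $\tau^*$ on $H^2(V;\Q)$ is negative definite, then \cite[Theorem 3.23]{KMT} gives
\begin{equation}\label{eq:froyshov}
\delta_R(Y_0)+\frac{c_1(\ft)^2-\sigma(V)}{16}\leq\delta_R(Y_1).
\end{equation}

The correction term $d$ is additive, and $d(\partial X,\ft|_{\partial X})\equiv(c_1(\ft)^2-\sigma(X))/4\pmod2$ for every spin$^c$ filling \cite{OS1}. It is also the least degree of a nontorsion class in the $S^1$-Borel cohomology of Manolescu's spectrum $\SWF(Y,\s)$ \cite{LM,KLT,CG,HR}.

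\begin{theorem}[\cite{Khan}]\label{thm:khan}
If $\Gamma$ is a negative definite tree, then $d(Y_\Gamma,[k])=\max_{\ell\in[k]}(\ell^2+|\Gamma|)/4$.
\end{theorem}

\subsection{Doubles}
For integral homology spheres, the next lemma is closely related to \cite[Lemmas 5.23 and 5.24]{KPT2}.

\begin{lemma}\label{lem:double}
Let $(Y,\s)$ be a spin$^c$ rational homology sphere, and let $\tau$ be the odd involution of $Y\#Y$ exchanging the summands. Then $\delta_R(Y\#Y,\s\#\overline\s,\tau)=d(Y,\s)/2$.
\end{lemma}
\begin{proof}
Let $X$ be the boundary connected sum of two copies of $Y\times[0,1]$, with the involution exchanging them and the Real spin$^c$ structure given by $\s$ and $\overline\s$. Its boundary is $-Y\amalg-Y\amalg(Y\#Y)$. Construct the relative Bauer--Furuta map of $X$ \cite{Kh} from invariant data, and restrict it to Real configurations as in \cite{KMT}. A Real configuration on $-Y\amalg-Y$ is an arbitrary configuration on the first copy, and the Real flow is the ordinary flow on that copy. We thus obtain a $\Z_2$-map
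\[
S^0\longrightarrow\SWF(-Y,\s)\wedge\SWF_R(Y\#Y,\s\#\overline\s,\tau),
\]
where $\Z_2=\{\pm1\}\subset S^1$. It is an equivalence on fixed-point sets because $b_1(X)=b_2(X)=0$. Hence $0\leq d_{\Z_2}(\SWF(-Y,\s))+2\delta_R(Y\#Y)$.

By the Leray--Hirsch theorem, $\Z_2$-Borel cohomology is obtained from $S^1$-Borel cohomology by adjoining a square root of $U$. So the first term equals $d(-Y,\s)=-d(Y,\s)$. This proves one inequality, and applying it to $-Y$ proves the other.
\end{proof}

\subsection{Blowing down invariant spheres}
In this subsection, $X$ is a compact simply connected $4$-manifold bounded by a rational homology sphere, and $\tau$ is an orientation-preserving involution of $X$ that is odd on $\partial X$. Spin$^c$ structures on $X$ are determined by $c_1$.

\begin{lemma}\label{lem:sign}
If $\tau^*c_1(\ft)=-c_1(\ft)$, then $\tau$ is odd and lifts to an antilinear involution of the spinor bundle of $\ft$.
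\end{lemma}
\begin{proof}
Since $\tau^*\ft\cong\overline\ft$, there is an antilinear lift $J$ compatible with Clifford multiplication. Write $J^2=e^{i\theta}$. Since $J$ commutes with $J^2$, the function $\theta+\theta\circ\tau$ is a constant in $2\pi\Z$. Thus $J^2$ takes the same value at all fixed points.

At a fixed point, $J$ is a unit complex multiple of $gj$, where $g\in\operatorname{Spin}(4)$ lifts $d\tau$ and $j$ is charge conjugation. So $J^2=-g^2$, which is $1$ on fixed surfaces and $-1$ at isolated fixed points. There is a fixed surface, so there are no isolated fixed points and we may take $\theta\circ\tau=-\theta$. Then $e^{-i\theta/2}J$ is an involution.
\end{proof}

\begin{proposition}\label{prop:blowdown}
Let $S\subset X$ be a disjoint union of oriented spheres, each preserved by $\tau$ with its orientation. Suppose that $c_1(\ft)+\tau^*c_1(\ft)=2\PD[S]$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
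\item Every isolated fixed point of $\tau$ lies on $S$.
\item By changing $(X,\tau,\ft)$ only in a small neighborhood of $S$, we can make $\tau$ odd and $\ft$ Real. This preserves simple connectivity, the number $c_1(\ft)^2-\sigma(X)$, and the intersection form on the $(-1)$-eigenspace of $\tau^*$.
\end{enumerate}
\end{proposition}
\begin{proof}
A component $S_i$ contains a fixed point, where $\tau$ acts by $\pm1$ on the tangent plane and on the normal plane. We can therefore blow up this point equivariantly, with either orientation. Orient the invariant exceptional class $e$ so that the proper transform represents $[S_i]+e$, and replace $c_1(\ft)$ by $c_1(\ft)+\PD(e)$. This preserves the hypothesis and $c_1^2-\sigma$, and changes $S_i^2$ by $\pm1$. So we may assume that every $S_i^2=-1$.

The hypothesis now gives $c_1(\ft)(S_i)=-1$. An invariant tubular neighborhood of $S_i$ is bounded by $S^3$, on which $\tau$ is conjugate to a linear involution. Replace each such neighborhood by a ball with a linear involution. Again $c_1^2-\sigma$ is unchanged, and now $\tau^*c_1=-c_1$. Only invariant classes have been added or removed, so Lemma \ref{lem:sign} gives both statements.
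\end{proof}

\section{Proof of Theorem \ref{thm:general}}

Throughout this section, $\tau$ permutes the vertices, and we write $W:=W_\Gamma$ and $Y:=Y_\Gamma$.

\subsection{Characteristic covectors}
The following argument is taken from \cite[Section 5]{Jo1}.

\begin{lemma}\label{lem:b}
There is a unique sum $b$ of distinct fixed vertices for which $\K_\s\neq\varnothing$. The vertices in $b$ are pairwise nonadjacent.
\end{lemma}
\begin{proof}
For $\ell\in[k]$ we have $\ell+\tau^*\ell=2q(a)$ for a $\tau$-invariant $a\in L$. Adding $2q(y)$ to $\ell$ adds $y+\tau_*y$ to $a$, which gives the first statement. If $v$ occurs in $b$ and $\ell\in\K_\s$, then $b\cdot v=\ell(v)\equiv v^2\pmod2$. So $v$ has an even number of neighbors in $b$. A forest with all valencies even has no edges.
\end{proof}

Assume now that $\tau$ fixes a vertex, and let $L_j$ be the lattice of $\Gamma_j$. The $(-1)$-eigenspace of $\tau_*$ is spanned by the classes $x-\tau_*x$ with $x\in L_j$, so each $L_j$ is nondegenerate. For $\ell\in\K_\s$, the covector $z:=\ell-q(b)$ is anti-invariant. It is determined by its restrictions $z_j\in L_j^*$, and
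\begin{equation}\label{eq:square}
\ell^2=b^2+2\sum_jz_j^2.
\end{equation}
As $\ell$ ranges over $\K_\s$, the $z_j$ range independently over cosets $\mathcal O_j$ of $2q(L_j)$ in $L_j^*$. Put
\[
J:=\{j:v_j\text{ occurs in }b\},\qquad n:=|J|,\qquad\Lambda:=b^2-\sigma(\Gamma)+2\sum_j\sigma(\Gamma_j).
\]
For $j\notin J$, the covector $z_j$ is characteristic. For $j\in J$, it has the wrong parity exactly at $u_j$. In both cases its extension by zero $z_j^\sharp$ lies in $\Char(\Gamma_j^\sharp)$.

\subsection{A model for adding crosscaps}
The next lemma is a $4$-dimensional form of the $\mathbb{RP}^2$-absorption move in Neumann's plumbing calculus \cite{Neu}.

\begin{lemma}\label{lem:Z}
There is a closed simply connected negative definite $4$-manifold $Z$ with $b_2=2$, containing spheres $E,P,P'$ and a projective plane $R$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
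\item $P$, $P'$ and $R$ are pairwise disjoint, and each meets $E$ transversely once.
\item $P^2=P'^2=-2$ and $[E]=-\frac12([P]+[P'])$, so $E^2=-1$.
\item $R$ has normal Euler number zero and is dual to $w_2(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C\subset\operatorname{SO}(3)$ be the group of rotations about an axis. Form $Z$ from $\operatorname{SO}(3)\times[-1,1]$ by collapsing the left cosets of $C$ at one end and the right cosets at the other. It is a union of disk bundles of Euler number $\pm2$ over spheres $P$ and $P'$. The map $(g,t)\mapsto(g^{-1},-t)$ preserves orientation and exchanges them, so we can orient $Z$ with $P^2=P'^2=-2$.

Let $E$ be the image of $C\times[-1,1]$, and let $R\subset\operatorname{SO}(3)\times\{0\}$ be the set of rotations by $\pi$. Then (a) holds, and (b) follows after orienting $P$ and $P'$. The field $\partial_t$ is normal to $R$. Finally, $E$ and $P$ form a basis of $H_2(Z;\Z)$, so (a) and (b) show that $R$ is characteristic.
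\end{proof}

For $j\in J$, we identify the lattice $L_j^\sharp$ of $\Gamma_j^\sharp$ with a sublattice of $L_j\oplus H_2(Z;\Z)$ of index two. The vertex $u_j$ goes to $u_j+E$, and the new vertices go to $P$ and $P'$. Then $z_j^\sharp$ is the restriction of $(z_j,0)$, and
\begin{equation}\label{eq:sharp}
(z_j^\sharp)^2=z_j^2,\qquad\sigma(\Gamma_j^\sharp)=\sigma(\Gamma_j)-2.
\end{equation}

\subsection{Construction of the cobordisms}

\begin{proposition}\label{prop:bound}
For every $\ell\in\K_\s$,
\[
\bigg|\delta_R(Y,\s,\tau)-\frac{\Lambda}{16}-\frac12\sum_jd\big(Y_{\Gamma_j^\sharp},[z_j^\sharp]\big)\bigg|\leq\frac n4 .
\]
\end{proposition}
\begin{proof}
Write $z=z'-\tau^*z'$, where $z'$ equals $z_j$ on $L_j$ and vanishes on all other vertices.

\textbf{Step 1: adding crosscaps.} For $j\in J$, let $p_j:=S_{u_j}\cap S_{v_j}$. Form the connected sum of $(W;S_{u_j},S_{v_j})$ with $(Z;E,R)$ at $p_j$ and $E\cap R$, and do the same equivariantly at $\tau p_j$. Call the result $W_1$. It contains disjoint configurations of spheres with graphs $\Gamma_j^\sharp$, for all $j$, together with their $\tau$-images. The spheres in $b$ become an invariant surface $\Sigma_1$ that is disjoint from these configurations and has normal Euler number $b^2$. Extending $z'$ and $z$ by zero, we have $w_2(W_1)\equiv z+\PD[\Sigma_1]\pmod2$.

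\textbf{Step 2: surgery.} For $j\in J$, the involution acts on $S_{v_j}$ as a rotation by $\pi$. Choose pairwise disjoint invariant circles on these spheres, avoiding the fixed points, with the $j$-th circle passing through $p_j$ and $\tau p_j$. Complete the $j$-th circle by projective lines in the two copies of $R$. This gives a circle $\alpha_j\subset\Sigma_1$ on which $\tau$ acts freely.

The circle $\alpha_j$ passes through two crosscaps, so it is two-sided in $\Sigma_1$. Half of it passes through one crosscap, so $\tau$ exchanges its sides. Since $\tau$ preserves the orientation of $W_1$, a neighborhood of $\alpha_j$ has the form $S^1\times D^3$ with
\[
\tau(\omega;x_1,x_2,x_3)=(-\omega;-x_1,-x_2,x_3),\qquad\Sigma_1=\{x_2=x_3=0\}.
\]
Replace each $S^1\times D^3$ by $D^2\times S^2$, with $\tau$ given by the same formula. Call the resulting simply connected manifold $W_2$.

Capping off $\Sigma_1$ by the disks $D^2\times\{(\pm1,0,0)\}$ gives a surface $\Sigma_2$. Cutting along the $\alpha_j$ disconnects no component of $\Sigma_1$, because the pieces are joined through the crosscaps. By Euler characteristic, $\Sigma_2$ is therefore a union of spheres. The involution preserves their orientations, as one sees near the original fixed points. The normal field $\partial_{x_3}$ extends over the caps, so $[\Sigma_2]^2=b^2$.

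The sphere $A_j:=\{0\}\times S^2$ has square zero, and $\tau$ preserves its orientation. It contains two isolated fixed points, which do not lie on $\Sigma_2$, and it meets $\Sigma_2$ in two points exchanged by $\tau$. The surgeries add only invariant classes to the rational homology. Hence they change neither the signature nor the form on the $(-1)$-eigenspace.

Extend $z'$ over the copies of $D^2\times S^2$, and continue to write $z=z'-\tau^*z'$. The class $w_2(W_2)+z+\PD[\Sigma_2]$ vanishes mod $2$ outside these copies. So for some $J'\subset J$,
\[
w_2(W_2)\equiv z+\PD[\Sigma_2]+\sum_{j\in J'}\PD[A_j]\pmod 2.
\]

\textbf{Step 3: blowing up.} Fix $\epsilon=\pm1$. At the two points of each $A_j\cap\Sigma_2$, blow up equivariantly with exceptional classes $e_j$ and $\tau_*e_j$ of square $\epsilon$. Call the result $W_3$. The proper transforms of $\Sigma_2$ and of the $A_j$ are disjoint. Let $S$ be the union of those of $\Sigma_2$ and of the $A_j$ with $j\in J'$, and put
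\[
c:=z+\sum_{j\in J'}\PD(e_j-\tau_*e_j)+\PD[S].
\]
Then $c$ is characteristic and $c+\tau^*c=2\PD[S]$. By Proposition \ref{prop:blowdown}(a), the isolated fixed points on each $A_j$ lie on $S$. Hence $J'=J$. We have $[S]^2=b^2+4\epsilon n$ and $\sigma(W_3)=\sigma(\Gamma)-4n+2\epsilon n$, so
\begin{equation}\label{eq:total}
c^2-\sigma(W_3)=z^2+b^2-\sigma(\Gamma)+4n+4\epsilon n.
\end{equation}

We check that $c$ induces $\s$ on $Y$. Let $X_0\subset W$ be the complement of small neighborhoods of the points $p_j,\tau p_j$ and of the chosen circles. It is simply connected and is also contained in $W_3$. On $X_0$, each of $\ell-z$ and $c-z$ is dual to the remaining part of the spheres in $b$, possibly with different orientations on some components. So the two spin$^c$ structures on $X_0$ differ by the dual of a surface disjoint from $Y$, and they agree on $Y$.

\textbf{Step 4: the inequalities.} Join regular neighborhoods of the configurations $\Gamma_j^\sharp$ by arcs, obtaining $N_0\cong\natural_jW_{\Gamma_j^\sharp}$ (a ball if there are none). Join $N_0$ to $\tau N_0$ along an invariant arc through a point of a fixed surface, obtaining an invariant submanifold $N$. We do this away from $S$ and the exceptional spheres. The boundary of $N$ is the double of $\#_jY_{\Gamma_j^\sharp}$, and $c$ restricts to $z_j^\sharp$ on $W_{\Gamma_j^\sharp}$.

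By a dimension count, $N$ carries the whole $(-1)$-eigenspace of $H_2(W_2;\Q)$. Using \eqref{eq:sharp}, we get
\begin{equation}\label{eq:N}
(c|_N)^2-\sigma(N)=z^2-2\sum_j\sigma(\Gamma_j)+4n.
\end{equation}

Apply Proposition \ref{prop:blowdown}(b) to $W_3$ and remove the interior of $N$. We obtain a Real spin$^c$ cobordism $V$ from $\partial N$ to $Y$ with $b_1(V)=0$. Its $(-1)$-eigenspace is spanned by the classes $e_j-\tau_*e_j$, so it is definite of sign $\epsilon$. By \eqref{eq:total} and \eqref{eq:N}, $c_1^2-\sigma=\Lambda+4\epsilon n$ on $V$. Applying \eqref{eq:froyshov} to $V$ when $\epsilon=-1$, and to $-V$ when $\epsilon=1$, gives
\[
\frac{\Lambda-4n}{16}\leq\delta_R(Y)-\delta_R(\partial N)\leq\frac{\Lambda+4n}{16}.
\]
Lemma \ref{lem:double} completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:general} and \ref{thm:main}(a)}

\begin{proof}[Proof of Theorem \ref{thm:general}]
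Let $j\in J$. An element of $L_j$ with even $u_j$-coefficient lies in $L_j^\sharp$. Hence the covectors $z_j^\sharp$, for $z_j\in\mathcal O_j$, represent at most two spin$^c$ structures. Adding $2q(u_j)$ to $z_j$ changes $z_j^2$ by $4(z_j(u_j)+u_j^2)\equiv4\pmod8$. So there are exactly two, and their correction terms $d_j^+>d_j^-$ differ by an odd integer.

Apply Proposition \ref{prop:bound} once with all the $d_j^+$ and once with all the $d_j^-$. This gives $\sum_{j\in J}(d_j^+-d_j^-)\leq n$. Therefore $d_j^+-d_j^-=1$ for each $j\in J$, and both applications are equalities, with opposite signs. Averaging them gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(a)}]
If $\tau$ fixes no vertex, it exchanges the ends of an edge. Blowing up the corresponding intersection point gives a fixed vertex $e$. The map $\ell\mapsto\ell+\PD(e)$ identifies the two sets $\K_\s$ and preserves $\ell^2+|\Gamma|$. So we may assume that $\tau$ fixes a vertex.

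Put $M_j:=\max_{\mathcal O_j}z_j^2$. For $j\notin J$, Theorem \ref{thm:khan} gives $D_j=(M_j+|\Gamma_j|)/4$. For $j\in J$, every covector in either orbit on $\Gamma_j^\sharp$ is the restriction of a pair $(z_j,\xi)$ with $z_j\in\mathcal O_j$ and $\xi\in H^2(Z)$, and all pairs $(z_j,0)$ occur. Since $\xi^2\leq0$, Theorem \ref{thm:khan} gives $d_j^+=(M_j+|\Gamma_j|+2)/4$. So again $D_j=d_j^+-\frac12=(M_j+|\Gamma_j|)/4$.

Theorem \ref{thm:general} now reads $16\,\delta_R=b^2+2\sum_jM_j+|\Gamma|$, and \eqref{eq:square} finishes the proof.
\end{proof}

\section{Real monopole Floer homology}\label{sec:HMR}

From now on, graphs are negative definite forests and $\tau$ is a complex conjugation. For a forest, $F_\Gamma$ is a boundary connected sum over the components. Put
\[
w(\ell):=\frac{\ell^2+|\Gamma|}8,\qquad m(\Gamma,\ell):=\max_{\ell'\in[\ell]}w(\ell'),
\]
so that $w(\ell+2q(x))-w(\ell)=(\ell(x)+x^2)/2$. We call $\ell$ a \emph{maximizer} if $w(\ell)=m(\Gamma,\ell)$.

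\subsection{Cobordism maps}
Let $\check H(\Gamma)$, $\hat H(\Gamma)$ and $\bar H(\Gamma)$ be the three Real monopole Floer homologies of the link $\partial F_\Gamma$ \cite{Li1,Li2}. They split over spin$^c$ structures and are $\Q$-graded modules over $\F[\upsilon]$, where $\deg\upsilon=-1$. We complete $\hat H$ over $\F[[\upsilon]]$. Each $\bar H(\Gamma,\s)$ is free of rank one over Laurent series, and there is an exact sequence
\begin{equation}\label{eq:LES}
\cdots\to\hat H_{k+1}\to\bar H_k\to\check H_k\to\hat H_k\to\cdots .
\end{equation}
Let $H^k(\Gamma,\s)$ be the dual of $\check H_k(\Gamma,\s)$. By Xiao's comparison theorem \cite{Xiao}, $2\delta_R$ is the least degree of a nontorsion class in $H^*(\Gamma,\s)$. Equivalently, it is the greatest degree of a nontorsion class in $\hat H(\Gamma,\s)$.

Let $\Gamma[r]$ be $\Gamma$ together with isolated vertices $e_1,\dots,e_r$ of weight $-1$; it has the same link as $\Gamma$. We say that $\Gamma'$ \emph{embeds} in $\Gamma[r]$ if $F_{\Gamma[r]}$ is obtained from $F_{\Gamma'}$ by attaching bands. The complement of $W_{\Gamma'}$ in $W_{\Gamma[r]}$ is then a negative definite cobordism with $b_1=0$, branched over a link cobordism. Each $\lambda\in\Char(\Gamma[r])$ determines a spin$^c$ structure on it, and hence maps $F_\lambda$ on the three homologies. By \cite[Sections 2 and 3]{Li2}, these maps have degree $w(\lambda)-w(\lambda|_{\Gamma'})$, satisfy the composition law, commute with \eqref{eq:LES}, and are isomorphisms on $\bar H$.

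For a vertex $u$, let $\Gamma_\infty$ be $\Gamma$ with $u$ deleted, and let $\Gamma_M$ be $\Gamma$ with the weight of $u$ lowered by $M$. Then $\Gamma_\infty$ embeds in $\Gamma$, and $\Gamma_M$ embeds in $\Gamma[M]$ by $u\mapsto u+e_1+\dots+e_M$. Li's skein triangle \cite[Theorem 1.1]{Li2} gives, for each of the three homologies, an exact sequence
\begin{equation}\label{eq:triangle}
\cdots\to H(\Gamma_\infty)\xrightarrow{\ f\ }H(\Gamma_1)\xrightarrow{\ g\ }H(\Gamma)\to H(\Gamma_\infty)\to\cdots,
\end{equation}
where $f$ and $g$ are the sums of the maps $F_\lambda$ over all spin$^c$ structures on the two cobordisms.

For an integer $D$, a \emph{class of depth $D$ at $\lambda$} is a nontorsion element of $H^{w(\lambda)+D}(\Gamma,[\lambda])$. The dual map $F_\lambda^*$ takes it to a class of depth $D$ at $\lambda|_{\Gamma'}$. We call $\Gamma$ \emph{sharp} if $2\delta_R(Y_\Gamma,[\ell],\tau)\leq m(\Gamma,\ell)$ for all $\ell$. Equivalently, there is a class of depth $D$ at $\ell$ whenever $w(\ell)+D\geq m(\Gamma,\ell)$. Since $\delta_R$ is additive, a disjoint union of sharp graphs is sharp.

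\subsection{Blow-up and adjunction relations}

\begin{lemma}\label{lem:blowup}
Suppose that $\Gamma'$ embeds in $\Gamma$. For $\lambda\in\Char(\Gamma)$ and $a$ odd, the covector $(\lambda,a)$ on $\Gamma[1]$ satisfies $F_{(\lambda,a)}=\upsilon^{(a^2-1)/8}F_\lambda$.
\end{lemma}
\begin{proof}
This is the Real version of the blow-up formula \cite[Section 39.3]{KM}, and is proved in the same way. Remove from the cobordism an invariant ball centered at a fixed point, and give the new end $S^3$ the round metric. Its Floer complex has only reducible generators and no differential. Let $\Psi_i$ be the map counting Real monopoles on the punctured cobordism that are asymptotic, on the new end, to the generator $\upsilon^i$ of $\hat H(S^3)$.

Fill this end with $B^4$ or with $\overline{\mathbb{CP}}{}^2-B^4$, carrying an invariant metric of positive scalar curvature. All Real monopoles on the filling are reducible, with a unique connection. Those asymptotic to $\upsilon^i$ therefore form, after compactification, a real projective space on which $\upsilon$ is the hyperplane class. Its dimension is $i$ for the ball and $i-(a^2-1)/8$ for the other filling. Stretching the neck along $S^3$, as in \cite[Section 5]{Li2}, gives $\upsilon^iF_\lambda=\Psi_i$ and $F_{(\lambda,a)}=\Psi_{(a^2-1)/8}$, respectively.
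\end{proof}

Let $\Gamma^{(n)}$ be $\Gamma$ together with an isolated vertex of weight $-n$. For $k\equiv n\pmod2$, let $F^n_k:\check H(\Gamma)\to\check H(\Gamma^{(n)})$ be the map given by the value $k$ on this vertex.

\begin{lemma}\label{lem:adjunction}
If $k'\equiv k\pmod{2n}$ and $|k'|\geq|k|$, then $F^n_{k'}=\upsilon^{(k'^2-k^2)/8n}F^n_k$. In particular, $F^n_n=F^n_{-n}$.
\end{lemma}
\begin{proof}
The case $n=1$ is Lemma \ref{lem:blowup}. Assume the statement for $n$, and consider \eqref{eq:triangle} for the isolated vertex of $\Gamma^{(n)}$. Then $f=\sum_\kappa F^{n+1}_\kappa$. Let $g_{k,a}$ be the summand of $g$ given by the values $(k,a)$.

Suppose $\kappa\equiv k+a\pmod{2n+2}$. By Lemma \ref{lem:blowup} and induction, $g_{k,a}F^{n+1}_\kappa$ is a power of $\upsilon$ times $F^n_{k_0}$. Here $k_0$ is a fixed representative of $k$ mod $2n$ with least absolute value, and the power is determined by the degree. So the difference of the two sides of the identity for $n+1$ is killed by every $g_{k,a}$. By exactness, each of its values has the form $f(x)$, with $g_{n,-1}f(x)=0$.

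Since $n-1$ is the unique element of least absolute value in its class mod $2n+2$, the map $g_{n,-1}f$ is a unit of $\F[[\upsilon]]$ times $F^n_n$. The map $F^n_n$ is injective, because following it by $g_{n-1,1},\dots,g_{1,1}$ gives the identity. Hence $x=0$.
\end{proof}

\subsection{Graphs with at most one bad vertex}
A vertex is \emph{bad} if its weight is greater than minus its valency. Let $\mathbb H(\Gamma)$ be the $\F[[\upsilon]]$-module generated by $\Char(\Gamma)$, with $\ell$ in degree $w(\ell)$, subject to the relations
\[
\ell'=\upsilon^{w(\ell)-w(\ell')}\ell\qquad\text{if }\ell'=\ell\pm2q(v)\text{ for a vertex }v\text{ and }w(\ell')\leq w(\ell).
\]
This is the completed zeroth lattice homology, with its grading halved.

The rule $\ell\mapsto F_\ell(1)$ defines a map $\Pi:\mathbb H(\Gamma)\to\hat H(\Gamma)$. Indeed, $F_\ell$ and $F_{\ell'}$ factor through the boundary of a neighborhood of $S_v$. This is a lens space, whose $\hat H$ is free of rank one in each spin$^c$ structure, so the relation is forced by the degrees. The next proof follows Ozsv\'ath--Szab\'o \cite[Section 2]{OS2}.

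\begin{lemma}\label{lem:onebad}
If $\Gamma$ has at most one bad vertex, then $\Pi$ is an isomorphism. In particular, $\Gamma$ is sharp.
\end{lemma}
\begin{proof}
Suppose there are no bad vertices. Then $Y_\Gamma$ is an L-space, $d(Y_\Gamma,[\ell])=2m(\Gamma,\ell)$, and $\mathbb H(\Gamma)$ is free of rank one on each orbit \cite{OS2}. The module $\hat H(\Gamma)$ is also free of rank one on each orbit \cite{Xiao}, and $\delta_R=d/4$ by \cite[Corollary 1.2]{Jo2}. So $\Pi$ maps generators to generators.

Now let $u$ be the bad vertex, and assume the lemma for $\Gamma_1$ by induction. The ranks in \eqref{eq:triangle} add and $\hat H(\Gamma_\infty)$ is torsion-free, so $f$ is injective and $g$ is surjective. Define $A$ by summing over all extensions of a covector from $\Gamma_\infty$ to $\Gamma_1$. Define $B$ by summing $\upsilon^{(a^2-1)/8}\lambda$ over all extensions $(\lambda,a)$ of a covector from $\Gamma_1$ to $\Gamma[1]$. These give maps $\mathbb H(\Gamma_\infty)\to\mathbb H(\Gamma_1)\to\mathbb H(\Gamma)$ with $BA=0$ and $B$ surjective; this is the dual of the combinatorial statement in \cite[Section 2]{OS2}.

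By the composition law and Lemma \ref{lem:blowup}, $\Pi A=f\Pi$ and $\Pi B=g\Pi$. So $\Pi$ is surjective for $\Gamma$. If $\Pi B(x)=0$, then $\Pi(x)\in\operatorname{im}f$. Hence $x\in\operatorname{im}A$ and $B(x)=0$, which proves injectivity.
\end{proof}

\begin{lemma}\label{lem:extension}
Let $\Gamma$ have at most one bad vertex, let $u$ be any vertex, and suppose that $w(\ell)+D\geq m(\Gamma,\ell)$. Then every class of depth $D$ at $\ell|_{\Gamma_\infty}$ is the image under $F_\ell^*$ of a class of depth $D$ at $\ell$.
\end{lemma}
\begin{proof}
Put $k:=w(\ell)+D$. By duality, it suffices to show that $F_\ell$ is injective on the part of $\check H(\Gamma_\infty)$ that maps to degree $k$. Lemma \ref{lem:onebad} gives $\hat H_{k+1}(\Gamma,[\ell])=0$. By \eqref{eq:LES}, it is therefore enough to prove the same injectivity for $\hat H$.

Identify $[\ell]$ with $L$ by $x\mapsto\ell+2q(x)$. By Lemma \ref{lem:onebad}, the source vanishes unless $k=m(\Gamma,\ell)$ and the slice $\{x_u=0\}$ contains a maximizer. In that case the source and the target have as bases the components of the sets of maximizers in the slice and in $L$, where points differing by a vertex are joined.

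As in \cite[Section 5.1]{Jo1}, the inequality $w(x\wedge y)+w(x\vee y)\geq w(x)+w(y)$ shows that maximizers are closed under coordinatewise minimum $\wedge$ and maximum $\vee$. If two maximizers $y,y'$ in the slice are joined by a path of maximizers, then $x\mapsto(x\vee(y\wedge y'))\wedge(y\vee y')$ moves this path into the slice. So the map on components is injective.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(b)}\label{sec:conj}

Applying \eqref{eq:froyshov} to the punctured $W_\Gamma$ gives $2\delta_R\geq m$. It remains to prove that every negative definite tree is sharp.

\subsection{Chains}
Fix a tree $\Gamma$, a vertex $u$, and $\ell\in\Char(\Gamma)$, and put $m:=m(\Gamma,\ell)$. We identify the dual lattices of all the $\Gamma_M$ using the vertices, and write $q_M$ for the map $q$ of $\Gamma_M$. Let $\eta$ be the covector equal to $1$ on $u$ and $0$ on the other vertices. For $t\in\Z$, put
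\[
\ell_t:=\ell+2tq(u),\qquad D_t:=m-w(\ell_t),\qquad\ell_t^M:=\ell_t+M\eta .
\]
Thus $\ell_t^M$ is the restriction of $(\ell_t,1,\dots,1)$ to $\Gamma_M$, and
\begin{equation}\label{eq:translate}
\ell_t^M+2iq_M(u)=\ell_{t+i}+(1-2i)M\eta.
\end{equation}

An \emph{$M$-chain} consists of classes $c_t\in H^*(\Gamma_\infty)$ of depth $D_t$ at $\ell_t|_{\Gamma_\infty}$ and classes $p_t\in H^*(\Gamma_M)$ of depth $D_t$ at $\ell_t^M$, for all $t\in\Z$, such that
\begin{equation}\label{eq:chain}
F^*_{\ell_t^M}\,p_t=c_t,\qquad F^*_{\ell_t^M+2q_M(u)}\,p_t=c_{t+1}.
\end{equation}

Choose $k_0$ such that every nonzero $H^k(\Gamma_\infty,\s)$ with $k\geq k_0$ is spanned by a single nontorsion class, and $k_0\geq2\delta_R$ for all $\s$. The degree prescribed for $c_t$ is independent of $M$ and tends to infinity as $|t|\to\infty$. After translating $\ell$ along $u$, we may fix $T\geq1$ such that this degree is at least $k_0$ for $t\leq0$ and for $t\geq T$. For these $t$, there is exactly one choice of $c_t$.

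If $\Gamma_M$ is sharp, then classes of depth $D_t$ at $\ell_t^M$ exist for all $t$, since $\Gamma_M$ embeds in $\Gamma[M]$. They satisfy \eqref{eq:chain} automatically for $t<0$ and $t\geq T$. So in this case it suffices to solve \eqref{eq:chain} for $0\leq t<T$.

\begin{proposition}\label{prop:glue}
If $M$ is a sufficiently large power of $2$ and an $M$-chain exists, then $H^m(\Gamma,[\ell])$ contains a nontorsion class.
\end{proposition}
\begin{proof}
We allow infinite sums of cohomology classes of increasing degree, so that the dual of \eqref{eq:triangle} is exact. Let $\kappa$ range over the covectors whose restriction to $\Gamma_\infty$ is characteristic, modulo $2q(x)$ for $x$ supported on $\Gamma_\infty$. Let $\mathcal M$ be the space of formal sums $\sum_\kappa\xi_\kappa\langle\kappa\rangle$, where $\xi_\kappa\in H^*(\Gamma_\infty,[\kappa|_{\Gamma_\infty}])$ and only finitely many terms are nonzero in each degree. Define
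\[
\zeta\langle\kappa\rangle:=\langle\kappa+\eta\rangle,\qquad\Theta:=\sum_{a\text{ odd}}\upsilon^{(a^2-1)/8}\zeta^a,\qquad\Phi_j(y):=\sum_\kappa(F_\kappa^*y)\langle\kappa\rangle .
\]
Here $y\in H^*(\Gamma_j)$, with $\Gamma_0=\Gamma$, and the last sum is over the $\kappa$ that are characteristic for $\Gamma_j$.

The operator $\Theta$ is injective on $\mathcal M$, since in lowest degree it is $\zeta+\zeta^{-1}$ acting on finite sums. Lemma \ref{lem:blowup} gives $\Phi_{j+1}g^*=\Theta\Phi_j$. Also, $f^*y$ is the sum of the coefficients of $\Phi_{j+1}(y)$.

Suppose that $\Theta\xi=\Phi_{j+1}(y')$. The coefficients of $\Theta\xi$ sum to zero, because the terms for $a$ and $-a$ cancel. So $f^*y'=0$, and $y'=g^*y$ for some $y$. Then $\Theta\xi=\Theta\Phi_j(y)$, and $\xi=\Phi_j(y)$. Iterating, we obtain
\begin{equation}\label{eq:descent}
\Theta^M\xi\in\operatorname{im}\Phi_M\quad\Longrightarrow\quad\xi\in\operatorname{im}\Phi_0 .
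\end{equation}

Take $\xi:=\sum_tc_t\langle\ell_t\rangle$. The pullback of $p_t$ along \eqref{eq:translate} is a class of depth $D_{t+i}+Mi(i-1)/2$ at $\ell_{t+i}|_{\Gamma_\infty}$. It equals $\upsilon^{Mi(i-1)/2}c_{t+i}$. For $i=0,1$ this is \eqref{eq:chain}. For other $i$, both classes are nontorsion and have the same degree, which exceeds $k_0$ when $M$ is large. Therefore
\[
\Phi_M\Big(\sum_tp_t\Big)=\sum_{t,i}\upsilon^{Mi(i-1)/2}\,\zeta^{(1-2i)M}\,c_{t+i}\langle\ell_{t+i}\rangle=\Theta^M\xi,
\]
where the last equality holds because $M$ is a power of $2$.

By \eqref{eq:descent}, there is $y$ with $F^*_{\ell_0}y=c_0$. The component of $y$ in $H^m(\Gamma,[\ell])$ pulls back to $c_0$, so it is nontorsion.
\end{proof}

\subsection{Construction of chains}
Let $\Gamma^1,\dots,\Gamma^h$ be the components of $\Gamma_\infty$. A \emph{completion} of $\Gamma^j$ is a negative definite tree obtained as follows. Attach a new vertex $u_j$ to $\Gamma^j$ in place of $u$, and then attach to $u_j$ any number of new leaves of weight at most $-2$.

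\begin{proposition}\label{prop:flatten}
Suppose that all completions of all the $\Gamma^j$ are sharp. Then an $M$-chain exists for every sufficiently large $M$.
\end{proposition}
\begin{proof}
For $x$ ranging over the lattice of $\Gamma^j$, put
\[
\mu_j(t):=\max_x\frac{\ell_t(x)+x^2}2=m(\Gamma^j,\ell_t|_{\Gamma^j})-w(\ell_t|_{\Gamma^j})\in\Z .
\]
The first term on the right takes finitely many values, and the second is quadratic in $t$. So we can fix an integer $n_j>0$ that is strictly larger than the second difference $\Delta^2\mu_j(t)$ for all $t$ and all $\ell$. We give $u_j$ the weight $-n_j$.

\textbf{Step 1: an embedding.} Let $G$ be a disjoint union of such completions, one for each $j$, and suppose $r:=M-u^2-\sum_jn_j\geq0$. Then $\Gamma_M$ embeds in $G[r]$ by
\[
u\longmapsto u_1+\dots+u_h+e_1+\dots+e_r .
\]
To see this, use flypes to divide the band of $u$ into an untwisted segment carrying the branches and a segment carrying all the twists. Join the two segments by parallel untwisted bands, like the rungs of a ladder. This splits the band into a boundary connected sum of the bands $u_j$ and $e_i$. Finally, plumb the leaves onto the twisted segment.

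The untwisted segment with its branches is $F_{\Gamma_\infty}$, and it is disjoint from the leaves and from the $e_i$. So the composite embedding of $\Gamma_\infty$ is a blow-up of its embedding in $G$. The latter factors through the disjoint union of $\Gamma_\infty$ and the leaves.

\textbf{Step 2: $\Gamma_M$ is sharp.} Take $G$ without leaves. Let $\kappa$ be a maximizer for $\Gamma_M$, and define $\mu_j$ using $\kappa$ in this step, so that $\mu_j(0)=0$. Extend $\kappa|_{\Gamma^j}$ by a value $a_j\equiv n_j\pmod2$ on $u_j$. The maximal change of $w$ on the slice $x_{u_j}=t$ is
\[
(a_jt-n_jt^2)/2+\mu_j(t),
\]
which is strictly concave. So the completion is negative definite, and the extension is a maximizer exactly when $a_j$ lies in the nonempty interval
\[
I_j:=[-n_j+2\mu_j(-1),\ n_j-2\mu_j(1)].
\]
Comparing $\kappa$ with the slices $x_u=\pm1$ in $\Gamma_M$ shows that $\kappa(u)\in\sum_jI_j+[-r,r]$. We can therefore extend $\kappa$ to a maximizer $\lambda$ on $G[r]$, with values $\pm1$ on the $e_i$. Since $G$ is sharp, there is a class of depth $0$ at $\lambda$. Its pullback has depth $0$ at $\kappa$.

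\textbf{Step 3: flattening.} We return to $\ell$ and choose a new $G$. For each $0<s<T$, attach to $u_j$ exactly $n_j-\Delta^2\mu_j(s)$ leaves of weight $-N$, and give them the label $s$. Let $R_j$ be the total number of leaves at $u_j$, and take $N>T+R_j$ for all $j$.

Define $\lambda\in\Char(G)$ to be $\ell$ on $\Gamma_\infty$ and $N-2s$ on the leaves labeled $s$; its value on $u_j$ is chosen below. In the $j$-th completion, the maximal change of $w$ on the slice $x_{u_j}=t$ is
\[
\varphi_j(t)=\frac{\lambda(u_j)t-n_jt^2}2+\mu_j(t)+\sum_{\text{leaves}}\nu(t-s),\qquad\nu(t):=\max_{y\in\Z}\Big(yt-\frac{Ny(y-1)}2\Big).
\]
The second difference of $\nu$ is $1$ on $N\Z$ and $0$ elsewhere. So $\Delta^2\varphi_j$ vanishes for $0<t<T$. Choose $\lambda(u_j)$ with $\varphi_j(1)=\varphi_j(0)$. Then $\varphi_j$ is constant on $[0,T]$.

Outside this interval, $\Delta^2\varphi_j(t)$ is at most $-1$ plus the number of leaves with $s\equiv t\pmod N$. Since $N>T+R_j$, the function $\varphi_j$ decreases away from $[0,T]$, at a quadratic rate. Thus $G$ is negative definite, and each $\varphi_j$ attains its maximum on all of $[0,T]$. By hypothesis, there is a nontorsion class $y\in H^*(G,[\lambda])$ of degree $m(G,\lambda)$.

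\textbf{Step 4: the chain.} For $0\leq t\leq T$, put
\[
\lambda_t:=\lambda+2q\Big(t\sum_ju_j+\sum_{\text{leaves with }s\leq t}\text{leaf}\Big),\qquad\rho_t:=D_t-\sum_j\mu_j(t).
\]
The integer $\rho_t$ is the difference between $m$ and the maximum of $w$ on the slice $x_u=t$ of $\Gamma$, so $\rho_t\geq0$. The covector $\lambda_t$ agrees with $\ell_t$ on $\Gamma_\infty$, and its leaf coefficients attain the maxima defining $\nu$. Hence $y$ has depth $\sum_j\mu_j(t)$ at $\lambda_t$, and
\[
c_t:=\upsilon^{\rho_t}F^*_{\lambda_t}y\in H^*(\Gamma_\infty)
\]
has depth $D_t$.

For $t<T$, the covector $\lambda_t':=\lambda_t+2q(\sum_ju_j)$ differs from $\lambda_{t+1}$ by $2q$ of the leaves labeled $t+1$. On these leaves, the two covectors take the values $N$ and $-N$. So $w(\lambda_t')=w(\lambda_{t+1})$. By Step 1 and Lemma \ref{lem:adjunction}, $F^*_{\lambda_t'}y=F^*_{\lambda_{t+1}}y$.

Take $M$ so large that $r\geq\rho_t+\rho_{t+1}$ for $0\leq t<T$. Let $\beta_t\in\Z^r$ have $\rho_t$ entries equal to $3$, $\rho_{t+1}$ entries equal to $-1$, and all other entries equal to $1$. Adding $2q$ of the image of $u$ to $(\lambda_t,\beta_t)$ gives $(\lambda_t',\beta_t-2)$. The class $y$ has depth $D_t$ at the first of these covectors and depth $D_{t+1}$ at the second.

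The value of a covector on $u$ is determined by the change in $w$ when $2q_M(u)$ is added. This change is $D_t-D_{t+1}$ both for $\ell_t^M$ and for the restriction of $(\lambda_t,\beta_t)$. So $(\lambda_t,\beta_t)$ restricts to $\ell_t^M$, and
\[
p_t:=F^*_{(\lambda_t,\beta_t)}y\in H^*(\Gamma_M)
\]
has depth $D_t$ at $\ell_t^M$. By Lemma \ref{lem:blowup}, its two pullbacks in \eqref{eq:chain} are $\upsilon^{\rho_t}F^*_{\lambda_t}y=c_t$ and $\upsilon^{\rho_{t+1}}F^*_{\lambda_t'}y=c_{t+1}$. This solves \eqref{eq:chain} for $0\leq t<T$, and Step 2 supplies the rest of the chain.
\end{proof}

\subsection{The induction}
We prove that $\Gamma$ is sharp by induction on its number $\beta$ of bad vertices. Lemma \ref{lem:onebad} covers $\beta\leq1$.

If $\beta=2$, let $u$ be a bad vertex. For large $M$, the graph $\Gamma_M$ has one bad vertex, so it is sharp. Start with the unique class $c_0$. Given $c_t$, Lemma \ref{lem:extension} provides $p_t$ satisfying the first equation of \eqref{eq:chain}, and we define $c_{t+1}$ by the second. Doing this for $0\leq t<T$ gives an $M$-chain.

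If $\beta\geq3$, choose three bad vertices, and let $u$ be the vertex that lies on all three paths joining them in pairs. Each component $\Gamma^j$ of $\Gamma_\infty$ contains at most one of the three. So every completion of $\Gamma^j$ has at most $(\beta-2)+1$ bad vertices, and is sharp by induction. Proposition \ref{prop:flatten} gives an $M$-chain for all large $M$.

In both cases, Proposition \ref{prop:glue} shows that $\Gamma$ is sharp. Hence $2\delta_R(Y_\Gamma,[\ell],\tau)=m(\Gamma,\ell)$, and Theorem \ref{thm:khan} identifies this number with $d(Y_\Gamma,[\ell])/2$. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
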